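\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
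\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Quantum dilogarithms and dual canonical basis]{Quantum dilogarithms, acyclic quantum cluster algebras and dual canonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kimura and Qin that the quantum cluster monomials of an acyclic quiver are simple classes in a deformed Grothendieck ring and belong to the dual canonical basis of a quantum unipotent subgroup. Both statements follow from one congruence: a quantum cluster monomial, multiplied by a fixed product of quantum dilogarithms, is a single Laurent monomial modulo $q^{-1/2}$. We prove this congruence by a computation in one variable. The only input from cluster theory is the mutation invariance of the upper cluster algebra.
\end{abstract}

\maketitle
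\tableofcontents

\section{Introduction}

\subsection{Motivation}

Fomin and Zelevinsky \cite{FZ} expected cluster monomials to belong to dual canonical bases and to have positive Laurent expansions. For acyclic quivers, both expectations were confirmed by Kimura and Qin \cite{KQ}, building on \cite{HL,Nak11}. Their proof expresses cluster monomials by quiver Grassmannians through a cluster category. It then matches these expressions with simple perverse sheaves through a Fourier transform.

More general theorems are now available. Kang, Kashiwara, Kim and Oh \cite{KKKO} treated all quantum unipotent subgroups of symmetric type using quiver Hecke algebras, and McNamara \cite{McN} extended their result by folding. Qin's proofs \cite{Qin17,Qin20} use triangular bases and tropical properties; in \cite{Qin20} the twist automorphism carries the induction from one seed to the next. Davison \cite{Dav} proved quantum positivity for all quivers.

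The closest work to ours is that of Fei and Liu \cite{FL}. Whenever there is a reddening sequence, they construct a lattice common to all seeds and obtain the common triangular basis from it. Their construction uses the quantum separation formula, sign coherence, the tropical mutation rule for $g$-vectors, and Qin's correspondence between degrees and codegrees.

Our aim is a proof of the Kimura--Qin theorem that needs none of these tools.

\subsection{Strategy and main results}

Let $Q$ be an acyclic quiver with $n$ vertices. Let $\cA^q$ be a quantum cluster algebra of its level $1$ ice quiver with $z$-pattern, and let $\cA^+$ be the subalgebra in which the frozen variables are not inverted. The quantizations in (1) and (3) below are specified in Sections \ref{sec:geom} and \ref{sec:unip}.

\begin{Thm*}[{\cite[Sections 3.3 and 7]{KQ}}]\leavevmode
\begin{enumerate}
\item The truncated $qt$-character is an algebra isomorphism from the level $1$ deformed Grothendieck ring $\cR_t$ onto $\cA^+$. Every quantum cluster monomial is the image of a simple class.
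\item With the quantization of (1), $\cA^q$ has a basis with positive structure constants containing all quantum cluster monomials. In every quantum cluster algebra with a seed given by an acyclic quiver, the Laurent expansions of the cluster monomials in all seeds are positive.
\item Let $c$ be the Coxeter element attached to $Q$, and suppose that $c^2$ has length $2n$. Then $\cA^+$ is the integral form of $A_q(\mathfrak n(c^2))$. Up to powers of $q^{1/2}$, the simple classes correspond to the dual canonical basis, which therefore contains all quantum cluster monomials.
\end{enumerate}
\end{Thm*}

The length condition in (3) is implicit in \cite{KQ}, where it is needed to define the PBW basis.

Put $u=q^{-1/2}$, and let $S$ be the ordered product of the $n$ quantum dilogarithms of the initial seed. The proof has three steps.
\begin{enumerate}
\item[(a)] Every cluster monomial $X$ satisfies $XS\equiv x^g \pmod u$ for some $g$. This is immediate in the seed containing $X$, and we show that mutation preserves it.
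\item[(b)] The standard monomials $M(w)$ satisfy the same congruence, with pairwise distinct exponents. Hence $X$ is congruent to a single $M(w)$.
\item[(c)] The simple classes and the dual canonical basis elements are the bar-invariant elements congruent to the $M(w)$. Hence $X$ is one of them.
\end{enumerate}

Steps (a) and (b) are proved in full from Theorem \ref{thm:BZ} of Berenstein and Zelevinsky. For (c) we quote the basic properties of the two bases, as \cite{KQ} does. They are listed in Sections \ref{sec:geom} and \ref{sec:unip}, and they predate the link with general cluster monomials. In particular, the positivity of the structure constants of $\cR_t$ remains a geometric input, used only for (2).

Several ideas come from elsewhere. Mutation is conjugation by a quantum dilogarithm \cite{FG}, and $S$ is the Donaldson--Thomas series of \cite{KS,Kel}. The map $L\mapsto LS$ comes from the study of Schur indices \cite{CGS,AG}; see also \cite{Gai}. Ambrosino and Gaiotto \cite{AG} state the intertwining property and the mutation rule of $S$ that we use, and explain why this map should be an isometry in every seed. The ratio of dilogarithms implicit in Proposition \ref{prop:transfer} is the tetrahedron index of \cite{DGG}. The integrality of $LS$ describes the lattice of \cite{FL}, see Remark \ref{rem:FL}. Standard monomials and bar invariance were combined for acyclic seeds in \cite{BZ14}. What we add is the direct proof of step (a), that is, of Propositions \ref{prop:factor} and \ref{prop:transfer}.

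\subsection{Plan of the paper}

Section \ref{sec:prelim} fixes notation for seeds and mutations. Section \ref{sec:DT} proves the congruence. In Section \ref{sec:monoidal} we study standard monomials and deduce (1) and (2) (Theorem \ref{thm:iso}, Corollaries \ref{cor:strong} and \ref{cor:pos}). Section \ref{sec:dcb} proves (3) (Theorem \ref{thm:dcb}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Seeds}

Put $\Bbbk=\Z[u^{\pm1}]$ and $[r]_+=\max(r,0)$. Fix integers $m\geq n\geq1$, positive integers $d_1,\dots,d_n$, and an integral skew-symmetric form $\lambda$ on $\Z^m$. The \emph{quantum torus} $\cT$ has a $\Bbbk$-basis $x^g$, $g\in\Z^m$, with
\[
x^gx^h=u^{\lambda(g,h)}x^{g+h}.
\]
The \emph{bar involution} is the anti-automorphism of $\cT$ that inverts $u$ and fixes each $x^g$.

\begin{Def}
A \emph{seed} $s$ is a basis $e_1,\dots,e_m$ of $\Z^m$ together with vectors $b_1,\dots,b_n\in\Z^m$ such that $\lambda(e_i,b_k)=d_k\delta_{ik}$.
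\end{Def}

We write $h=\sum h_ie_i$ for a vector $h$, and $b_k=\sum b_{ik}e_i$. Thus $\lambda(h,b_k)=d_kh_k$. The matrices $\Lambda=(-\lambda(e_i,e_j))$ and $\tB=(b_{ik})$ form a compatible pair in the sense of \cite{BZ05}, and every compatible pair arises in this way. The variables of $s$ are the $x_i=x^{e_i}$; those with $i>n$ are \emph{frozen}.

For $k\leq n$, the mutated seed $s'=\mu_ks$ is given by $e_i'=e_i$ for $i\neq k$ and
\begin{equation}\label{eq:mut}
e'_k=-e_k+\sum_i[-b_{ik}]_+e_i,\qquad b'_k=-b_k,\qquad b'_j=b_j+[b_{kj}]_+b_k\quad(j\neq k).
\end{equation}
Its compatible pair is the usual mutation of $(\Lambda,\tB)$. Changing the signs of all $e_i$ and $b_k$ gives a seed $-s$ with the same matrices, so $\mu_k(-s)=-\mu_ks$.

The $b_k$ are linearly independent. Put $C(s)=\sum_k\N b_k$ and $K=\Q((u))$, and let $\cT_K$ be the torus over $K$. The series $\sum c_hx^h$, $c_h\in K$, supported in finitely many translates of $C(s)$ form a ring $\widehat\cT(s)$. A series supported in $C(s)$ with constant term $1$ is invertible in it. For two series, we write $F\equiv G$ if every coefficient of $F-G$ lies in $u\Q[[u]]$.

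\subsection{Mutation by quantum dilogarithms}

For $k\leq n$, put $u_k=u^{d_k}$, $y_k=x^{b_k}$ and
\[
\E_k(z)=\prod_{j\geq0}(1+u_k^{2j+1}z)^{-1},\qquad E_k=\E_k(y_k),\qquad E_k^-=\E_k(y_k^{-1}).
\]
Both $\E_k(z)$ and its inverse lie in $1+uz\,\Z[[u]][[z]]$. For $r\in\Z$, put $\pi_r(z)=\E_k(u_k^rz)/\E_k(u_k^{-r}z)$. Then $\pi_{-r}=\pi_r^{-1}$, and for $r\geq0$ we have
\begin{equation}\label{eq:pi}
\pi_r(z)=\prod_{j=0}^{r-1}(1+u_k^{2j+1-r}z)=\sum_l\qbinom{r}{l}_{u_k}z^l=z^r\pi_r(z^{-1}).
\end{equation}
Here the Gaussian binomial coefficients are the bar-invariant ones.

A \emph{$k$-line} is a coset $h+\Z b_k$. The coordinate $r=h_k$ is constant on it. Let $z$ act as the shift $x^h\mapsto x^{h+b_k}$, so that the component of a Laurent polynomial on the line has the form $\phi(z)x^h$. Since $y_k^{\pm1}x^h=u_k^{\mp r}z^{\pm1}x^h$ and $x^hy_k^{\pm1}=u_k^{\pm r}z^{\pm1}x^h$, we get
\begin{gather}
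E_kx^h=\E_k(u_k^{-r}z)x^h,\qquad x^hE_k^-=\E_k(u_k^{-r}z^{-1})x^h,\label{eq:mult}\\
E_kx^hE_k^{-1}=\pi_{-r}(z)x^h,\qquad (E^-_k)^{-1}x^hE_k^-=\pi_{-r}(z^{-1})x^h.\label{eq:conj}
\end{gather}
In particular, $E_k$ commutes with $x_i$ for $i\neq k$, and
\[
E_kx^{e'_k}E_k^{-1}=x^{e'_k}+x^{e'_k+b_k}.
\]
The right hand side is the new quantum cluster variable of \cite{BZ05}. So an element whose Laurent expansion in $s$ is $L$ has the expansion $E_k^{-1}LE_k$ in $\mu_ks$. The \emph{upper cluster algebra} is
\[
\cU(s)=\{L\in\cT\mid E_k^{-1}LE_k\in\cT\text{ for all }k\leq n\}.
\]
It depends only on the vectors $b_k$.

\begin{Thm}[{\cite[Theorem 5.1]{BZ05}}]\label{thm:BZ}
For every seed $s$ and every $k\leq n$, we have $E_k^{-1}\,\cU(s)\,E_k=\cU(\mu_ks)$.
\end{Thm}

By \eqref{eq:conj}, $\cU(s)$ contains $x^g$ whenever all $g_i\geq0$. The elements of $\cU(s)$ that take this form after some sequence of mutations are the \emph{cluster monomials}. They are bar-invariant, because the coefficients in \eqref{eq:pi} are. They generate a $\Bbbk$-algebra $\cA^+$, and inverting the frozen variables gives the quantum cluster algebra $\cA^q$.

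Consider the algebra $\cB_k=\{f\in\cT_K\mid E_kfE_k^{-1}\in\cT_K\}$.

\begin{Lem}\label{lem:B}
An element of $\cT_K$ lies in $\cB_k$ if and only if its component on each $k$-line with $r>0$ is divisible by $\pi_r(z)$. The algebra $\cB_k$ contains $\cU(\mu_ks)$ and $\cU(-s)$.
\end{Lem}
\begin{proof}
By \eqref{eq:pi} and \eqref{eq:conj}, this divisibility is equivalent both to $E_kfE_k^{-1}\in\cT_K$ and to $(E_k^-)^{-1}fE_k^-\in\cT_K$. The elements of $\cU(\mu_ks)$ and $\cU(-s)$ satisfy the last condition, since both seeds have $-b_k$ as their $k$-th vector.
\end{proof}

\begin{Lem}\label{lem:frozen}
Let $l>n$ and $0\neq L\in\cU(s)$. The least exponent of $x_l$ in the expansion of $L$ is unchanged by mutation.
\end{Lem}
\begin{proof}
Mutation at $k$ replaces a component $\phi(z)x^h$ by $\pi_r(z)\phi(z)x^h$. This keeps the lowest power of $z$ and raises the highest by $r$. By \eqref{eq:mut}, the change of basis adds $r[-b_{lk}]_+$ to the $l$-th coordinate of each point of the line. If $b_{lk}\geq0$, the least exponent is attained at the lowest power of $z$ and does not change. If $b_{lk}<0$, it is attained at the highest power and changes by $rb_{lk}-rb_{lk}=0$.
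\end{proof}

\section{Donaldson--Thomas series}\label{sec:DT}

\subsection{Mutation of the series}

\begin{Def}
A \emph{DT series} for a seed $s$ is a series $S$ supported in $C(s)$, with constant term $1$, such that $S^{-1}\cU(s)S\subset\cU(-s)$.
\end{Def}

We need two observations about conjugation.

\begin{Lem}\label{lem:rigid}
Let $N$ be a series supported in $C(s)$ with constant term $1$.
\begin{enumerate}
\item Suppose that $\lambda(g,\cdot)\geq0$ on $\supp N$, and let $N^\circ$ be the part of $N$ where $\lambda(g,\cdot)=0$. Then $(N^\circ)^{-1}x^hN^\circ$ is the part of $N^{-1}x^hN$ where $\lambda(g,\cdot)=\lambda(g,h)$. In particular it lies in $\cT_K$ if $N^{-1}x^hN$ does.
\item Suppose that $N^{-1}x^hN$ and $N^{-1}x^{h'}N$ lie in $\cT_K$, and that $N$ commutes with $x^{\alpha h+\alpha'h'}$ for some positive integers $\alpha,\alpha'$. Then $N$ commutes with $x^h$.
\end{enumerate}
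\end{Lem}
\begin{proof}
(1) The function $\lambda(g,\cdot)$ defines a grading. We take the terms of lowest degree in the product.

(2) The product $(N^{-1}x^hN)^\alpha(N^{-1}x^{h'}N)^{\alpha'}$ has a single term. A product of nonzero Laurent polynomials has a single term only if each factor does. Since $x^h$ occurs in $N^{-1}x^hN$ with coefficient $1$, the two are equal.
\end{proof}

Fix $k\leq n$ and $s'=\mu_ks$. Put
\[
p=\sum_{j\leq n,\ j\neq k}e_j,\qquad \deg h=\lambda(p,h).
\]
The degree is constant on $k$-lines, so $\cB_k$ is a graded algebra by Lemma \ref{lem:B}. The degree is non-negative on $C(s)$, and vanishes there only on $\N b_k$.

\begin{Prop}\label{prop:factor}
Let $S$ be a DT series for $s$, and put $N=E_k^{-1}S$. Then the homogeneous components of $N$ lie in $\cB_k$, and $\supp N\subset C(s)\cap C(s')$. The series $S'=NE_k^-$ is a DT series for $s'$.
\end{Prop}
\begin{proof}
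By Theorem \ref{thm:BZ} and Lemma \ref{lem:B}, we have
\begin{equation}\label{eq:N}
N^{-1}\cU(s')N=S^{-1}\cU(s)S\subset\cU(-s)\subset\cB_k.
\end{equation}
Write $N=\sum_{i\geq0}N_i$, with $N_i$ of degree $i$.

\emph{Step 1: $N_0=1$.} The series $N_0$ is a power series in $y_k$, and it is also the degree zero part of $SE_k^{-1}$. By \eqref{eq:N}, both
\[
N^{-1}x^{e_k'}N\qquad\text{and}\qquad (SE_k^{-1})^{-1}x^{e_k}(SE_k^{-1})=E_k(S^{-1}x^{e_k}S)E_k^{-1}
\]
lie in $\cT_K$. By Lemma \ref{lem:rigid}(1) with $g=p$, so do $N_0^{-1}x^{e'_k}N_0$ and $N_0^{-1}x^{e_k}N_0$. Now $y_k$ commutes with $x^{e_k+e_k'}$. So $N_0$ commutes with $x^{e_k}$ by Lemma \ref{lem:rigid}(2), which forces $N_0=1$.

\emph{Step 2: the components.} Put $P=x^{-p}N^{-1}x^pN$. It lies in $\cB_k$, by \eqref{eq:N} and because $x^{-p}\in\cB_k$. It is supported in $C(s)$, and its degree zero part is $1$. The identity $N=(x^{-p}Nx^p)P$ reads
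\[
(1-u^{-2i})N_i=\sum_{j<i}u^{-2j}N_jP_{i-j}\qquad(i>0).
\]
By induction, each $N_i$ lies in $\cB_k$, and $\supp N$ lies in the monoid generated by $\supp P$.

\emph{Step 3: the support.} We claim that $\lambda(e_k',\cdot)\geq0$ on $\supp P$. Suppose not. The set $\supp P\setminus\{0\}$ is finite and consists of vectors of positive degree. Write the maximum of $-\lambda(e_k',h)/\deg h$ on this set as $\alpha/\alpha'$, with positive integers $\alpha,\alpha'$. Put $g=\alpha p+\alpha'e_k'$. Then $\lambda(g,\cdot)$ is non-negative on $\supp P$, hence on $\supp N$, and it vanishes at some nonzero point of $\supp P$.

Let $N^\circ$ and $P^\circ$ be the parts of $N$ and $P$ where it vanishes. Then $P^\circ\neq1$, and $N^\circ$ commutes with $x^g$. By Lemma \ref{lem:rigid}(1), both
\[
(N^\circ)^{-1}x^pN^\circ=x^pP^\circ\qquad\text{and}\qquad (N^\circ)^{-1}x^{e_k'}N^\circ
\]
lie in $\cT_K$. Lemma \ref{lem:rigid}(2) gives $P^\circ=1$, a contradiction.

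Thus $\lambda(e_j',h)\geq0$ for every $h\in\supp N$ and every $j\leq n$; for $j\neq k$ this holds because $h\in C(s)$. The numbers $\lambda(e'_j,h)/d_j$ are the coordinates of $h$ in the basis $(b'_j)$ of $\sum\Z b_j$. So $h\in C(s')$.

\emph{Step 4: the new series.} By Step 3, $S'$ is supported in $C(s')$ and has constant term $1$, and $N^{-1}\cU(s')N$ has the same meaning in $\widehat\cT(s)$ and in $\widehat\cT(s')$. The $k$-th dilogarithm of the seed $-s$ is $E_k^-$. So \eqref{eq:N} and Theorem \ref{thm:BZ} give
\[
S'^{-1}\cU(s')S'\subset(E_k^-)^{-1}\cU(-s)E_k^-=\cU(-s').\qedhere
\]
\end{proof}

\begin{Eg}
Let $n=2$, $d_1=d_2=1$, $b_{12}=1$, $S=E_2E_1$ and $k=1$. The pentagon identity gives $N=\E_1(x^{b_1+b_2})E_2$. Its support lies in the cone $C(s')$, which is spanned by $-b_1$ and $b_1+b_2$.
\end{Eg}

\subsection{A congruence for cluster monomials}

Keep the notation of Proposition \ref{prop:factor}. Note that $g\mapsto g+[g_k]_+b_k$ is a bijection of $\Z^m$, since it acts on each $k$-line by a translation.

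\begin{Prop}\label{prop:transfer}
Let $L\in\cU(s)$ and $L'=E_k^{-1}LE_k$. For every $g\in\Z^m$, we have
\[
LS\equiv x^g\iff L'S'\equiv x^{g+[g_k]_+b_k}.
\]
\end{Prop}
\begin{proof}
We have $LS=E_k(L'N)$ and $L'S'=(L'N)E_k^-$. Both products can be computed line by line. The homogeneous components of $L'N$ lie in $\cB_k$, because $L'$ and the $N_i$ do. So on a line $h+\Z b_k$ with $h_k=r$, the component of $L'N$ is
\[
\pi_{[r]_+}(z)\psi(z)x^h,\qquad\psi\in K[z^{\pm1}].
\]
By \eqref{eq:mult}, the components of $LS$ and $L'S'$ on this line are, respectively,
\[
\E_k(u_k^{|r|}z)\,\psi(z)x^h\qquad\text{and}\qquad z^{[r]_+}\,\E_k(u_k^{|r|}z^{-1})\,\psi(z)x^h.
\]
For $r\leq0$ this is immediate. For $r>0$, use $\E_k(u_k^{-r}z)\pi_r(z)=\E_k(u_k^rz)$ and $\pi_r(z)=z^r\pi_r(z^{-1})$.

The series $\E_k(u_k^{|r|}z^{\pm1})$ and their inverses are $\equiv1$. So each of the two components has its coefficients in $\Q[[u]]$ exactly when $\psi$ does. In that case they are congruent to $\psi(z)x^h$ and $z^{[r]_+}\psi(z)x^h$. The claim follows.
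\end{proof}

\begin{Thm}\label{thm:cong}
Suppose that $s$ has a DT series $S\equiv1$. Then every cluster monomial $X\in\cU(s)$ satisfies $XS\equiv x^g$ for some $g\in\Z^m$.
\end{Thm}
\begin{proof}
Mutate from $s$ to a seed $\tilde s$ in which $X$ becomes a monomial $x^{\tilde g}$ with non-negative exponents. Proposition \ref{prop:factor} carries $S$ along to a DT series $\tilde S$ for $\tilde s$. Proposition \ref{prop:transfer} with $L=1$ shows that $\tilde S\equiv1$. Since $\lambda(\tilde g,\cdot)\geq0$ on $C(\tilde s)$, we get $x^{\tilde g}\tilde S\equiv x^{\tilde g}$. Now return to $s$ by Proposition \ref{prop:transfer}.
\end{proof}

\section{Monoidal categorification}\label{sec:monoidal}

\subsection{Ice quivers with $z$-pattern}

Number the vertices of $Q$ so that every arrow $i\to j$ has $i<j$. For $i<j$, let $b_{ij}=-b_{ji}$ be the number of such arrows. Take $m=2n$ and put $f_k=e_{n+k}-e_k$. The exchange matrix of level $1$ with $z$-pattern has the columns
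\begin{equation}\label{eq:z}
b_k=-e_{n+k}+\sum_{i<k}b_{ik}e_i+\sum_{j>k}b_{kj}f_j.
\end{equation}
Let $s$ be this seed, with any compatible $\lambda$. Put $C=C(s)$ and
\[
S=E_nE_{n-1}\cdots E_1.
\]

\begin{Lem}\label{lem:S}
The seed $s^*=\mu_1\cdots\mu_ns$ has the basis $f_1,\dots,f_n,e_{n+1},\dots,e_{2n}$, and the expansion of $L\in\cU(s)$ in $s^*$ is $S^{-1}LS$. The series $S$ is a DT series for $s$, and $S\equiv1$.
\end{Lem}
\begin{proof}
We claim that the mutations at $n,\dots,k+1$ replace $e_j$ by $f_j$ and $b_j$ by $-b_j$ for $k<j\leq n$, and change nothing else. Assume this for $k$. Then \eqref{eq:z} displays $b_k$ in the current basis, so $e_k'=f_k$. The entries in row $k$ of the current matrix are $b_{kj}\leq0$ for $j<k$ and $-b_{kj}\leq0$ for $j>k$. So the mutation at $k$ changes no vector $b_j$ other than $b_k$. The claim follows by descending induction.

Thus the dilogarithms met along the way are $E_n,\dots,E_1$, and the vectors of $s^*$ are the $-b_k$. Theorem \ref{thm:BZ} gives $S^{-1}\cU(s)S=\cU(s^*)=\cU(-s)$. Finally, $\lambda(b_j,b_i)=d_ib_{ij}\geq0$ for $i<j$. So $y_n^{v_n}\cdots y_1^{v_1}$ is a non-negative power of $u$ times $x^{\tB v}$ for all $v\in\N^n$, and $S\equiv1$.
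\end{proof}

Let $x_k^*=Sx^{f_k}S^{-1}$ be the cluster variables of $s^*$. By the proof above, they satisfy the exchange relations
\begin{equation}\label{eq:exch}
x_k^*=\bigl[x_{n+k}x_k^{-1}\bigr]+\Bigl[\prod_{i<k}x_i^{b_{ik}}\prod_{j>k}(x_j^*)^{b_{kj}}\,x_k^{-1}\Bigr].
\end{equation}
Each bracket is a Laurent monomial in the variables of $\mu_{k+1}\cdots\mu_ns$, multiplied by the power of $u$ that makes it bar-invariant.

\subsection{Standard monomials}

For $w=(a,a')\in\N^n\times\N^n$, put $g_0=\sum a_ke_k$, $g_1=\sum a'_kf_k$ and $\ind w=g_0+g_1$. The map $\ind$ is injective. Define the \emph{standard monomial}
\[
M(w)=u^{-\lambda(g_0,g_1)}\,x^{g_0}\,Sx^{g_1}S^{-1}\in\cA^+.
\]
Up to a power of $u$, it equals $x_n^{a_n}\cdots x_1^{a_1}(x_n^*)^{a'_n}\cdots(x_1^*)^{a'_1}$.

\begin{Lem}\label{lem:M}
We have $M(w)S\equiv x^{\ind w}$, and
\begin{equation}\label{eq:M}
M(w)=\sum_{v\in\N^n}\ \prod_{k}u_k^{a_kv_k}\qbinom{a'_k+\sum_{i<k}b_{ik}v_i}{v_k}_{u_k}x^{\ind w+\tB v}.
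\end{equation}
\end{Lem}
\begin{proof}
Write $S=\sum_vS_vx^{\tB v}$. Then
\begin{equation}\label{eq:MS}
M(w)S=u^{-\lambda(g_0,g_1)}x^{g_0}Sx^{g_1}=\sum_vS_v\prod_ku_k^{(a_k+a'_k)v_k}\,x^{\ind w+\tB v}.
\end{equation}
Since $S\equiv1$, this gives the congruence. For \eqref{eq:M}, conjugate $x^{g_1}$ successively by $E_1,\dots,E_n$, using \eqref{eq:pi} and \eqref{eq:conj}. At the $k$-th step, the exponent $g_1+\sum_{i<k}v_ib_i$ has $k$-th coordinate $-a_k'-\sum_{i<k}b_{ik}v_i$. Left multiplication by $u^{-\lambda(g_0,g_1)}x^{g_0}$ then produces the factors $u_k^{a_kv_k}$.
\end{proof}

In particular, $M(w)$ is supported in $\ind w+C$, and $x^{\ind w}$ has coefficient $1$. Call an element $g$ of a finite set $\Sigma\subset\Z^m$ \emph{leading} if $g\notin h+C$ for all $h\in\Sigma\setminus\{g\}$. Every nonempty $\Sigma$ has a leading element.

\begin{Prop}\label{prop:basis}
The $M(w)$ form a $\Bbbk$-basis of $\cA^+$. The expansion of $L\in\cA^+$ involves only those $w$ with $\ind w\in\supp L+C$.
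\end{Prop}
\begin{proof}
Linear independence follows by looking at a leading exponent. Let $0\neq L\in\cA^+$. By Lemma \ref{lem:frozen}, the frozen exponents of $L$ are non-negative in every seed. Let $g$ be leading in $\supp L$. Then $g$ also occurs in $S^{-1}LS$, which is the expansion of $L$ in $s^*$. Write $g=\sum_k(a_ke_k+a_k'f_k)$ with integers $a_k,a'_k$. The $(n+k)$-th coordinate of $g$ is $a'_k$ in the seed $s$, and it is $a_k$ in the seed $s^*$. So $w=(a,a')$ has non-negative entries.

Subtract the multiple of $M(w)$ that cancels $x^g$. This removes $w$ from the set
\[
\{w'\in\N^{2n}\mid\ind w'\in\supp L+C\}
\]
and adds nothing to it. This set is finite. Indeed, in the basis $e_1,\dots,e_n,f_1,\dots,f_n$, the $f_k$-coordinate of $\tB v$ is $-v_k+\sum_{i<k}b_{ik}v_i$, and lower bounds on these coordinates bound $v_1,v_2,\dots$ in turn. So the process terminates.
\end{proof}

\begin{Thm}\label{thm:recog}
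Let $L(w)\in\cA^+$, $w\in\N^{2n}$, be bar-invariant elements such that
\begin{equation}\label{eq:KL}
L(w)-M(w)\in\sum_{w'}u\Z[u]\,M(w').
\end{equation}
If $X\in\cA^+$ is bar-invariant and $XS\equiv x^g$, then $g=\ind w$ for some $w$, and $X=L(w)$. In particular, there is at most one such family, and it contains all cluster monomials.
\end{Thm}
\begin{proof}
Write $X=\sum c_wM(w)$, and let $u^e$ be the lowest power of $u$ occurring in the $c_w$. By Lemma \ref{lem:M},
\[
u^{-e}XS\equiv\sum_w(u^{-e}c_w)|_{u=0}\,x^{\ind w},
\]
and the right hand side is nonzero. Comparing with $XS\equiv x^g$, we find that $e=0$, that $g=\ind w$ for some $w$, and that $c_{w'}|_{u=0}=\delta_{ww'}$. Hence $X-L(w)=\sum c'_{w'}M(w')$ with all $c'_{w'}\in u\Z[u]$.

If this sum is nonzero, choose $w'$ such that $\ind w'$ is leading among the indices of its nonzero terms. Then $c'_{w'}$ is the coefficient of $x^{\ind w'}$ in $X-L(w)$, so it is bar-invariant. This is impossible in $u\Z[u]\setminus\{0\}$. Thus $X=L(w)$.

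By Lemma \ref{lem:M}, the members of any family satisfying \eqref{eq:KL} have $L(w)S\equiv x^{\ind w}$, which gives uniqueness. The last claim follows from Theorem \ref{thm:cong} and Lemma \ref{lem:S}.
\end{proof}

\begin{Rem}\label{rem:FL}
Fei and Liu \cite{FL} define their lattice by expanding in $u$-adic limits of standard monomials, multiplied by frozen monomials so that the leading exponent $g$ stays fixed. Letting $a$ and $a'$ grow in \eqref{eq:MS} shows that these limits are the series $x^gS^{-1}$. The coordinates of $L$ in their sense are therefore the coefficients of $LS$. We do not use this comparison.
\end{Rem}

\subsection{A reminder on deformed Grothendieck rings}\label{sec:geom}

Identify $w=(a,a')$ with the graded dimension vector given by $w_k(0)=a_k$ and $w_k(-1)=a'_k$. Let $v\in\N^n$, placed in degree $-\frac12$. Let $V_k$, $W_k$, $W'_k$ be complex vector spaces of dimensions $v_k$, $a_k$, $a_k'$. At level $1$ the moment map equation is empty. The graded quiver variety $\cM^\bullet(v,w)$ then parametrizes, up to $\prod GL(V_k)$, the collections of maps
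\[
\alpha_k:W_k\to V_k,\qquad\beta_k:V_k\to W'_k,\qquad B_h:V_k\to V_i\quad(h:i\to k\text{ in }Q)
\]
that are \emph{stable}: no nonzero $B$-invariant graded subspace lies in $\ker\beta$. Let $\cL^\bullet(v,w)$ be the fibre over $0$ of the map to the affine quotient.

The level $1$ deformed Grothendieck ring $\cR_t$ is a $\Z[t^{\pm1}]$-algebra with a basis of standard classes $\sM(w)$ and a basis of simple classes $\sL(w)$. Let $\chi$ be its truncated $qt$-character, followed by the substitutions $t\mapsto u^{-1}$, $Y_k(0)\mapsto x^{e_k}$ and $Y_k(-1)\mapsto x^{f_k}$. The twisted product of $Y$-monomials becomes the product of $\cT$ for the form
\[
\lambda(e_i,e_j)=\lambda(f_i,f_j)=0,\qquad\lambda(f_k,e_i)=p_{ki}\qquad(i,j,k\leq n),
\]
where $p_{ki}$ counts the paths from $k$ to $i$. This form is compatible with \eqref{eq:z}, with all $d_k=1$, because
\[
p_{ki}-\sum_{j>k}b_{kj}p_{ji}=\delta_{ki}=p_{ik}-\sum_{j<k}p_{ij}b_{jk}.
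\]
We use this quantization for the rest of the section.

We quote the following foundational facts from \cite[Sections 4 and 5]{Qin14}, which adapts \cite{Nak04,Nak11,VV} to acyclic quivers. For truncation, see also \cite[Proposition 6.1]{HL}.
\begin{enumerate}
\item[(G1)] The map $\chi:\cR_t\to\cT$ is an algebra homomorphism.
\item[(G2)] With $P_t$ the Poincar\'e polynomial, we have
\[
\chi(\sM(w))=\sum_vt^{-\dim\cM^\bullet(v,w)}P_t(\cL^\bullet(v,w))\,x^{\ind w+\tB v}.
\]
\item[(G3)] The element $\chi(\sL(w))$ is bar-invariant and supported in $\ind w+C$, and $\sL(w)-\sM(w)\in\sum_{w'}t^{-1}\Z[t^{-1}]\sM(w')$.
\item[(G4)] The structure constants of the basis $\{\sL(w)\}$ lie in $\N[t^{\pm1}]$.
\end{enumerate}

\subsection{Categorification and positivity}

\begin{Thm}\label{thm:iso}
The map $\chi$ is an algebra isomorphism from $\cR_t$ onto $\cA^+$. Every cluster monomial is of the form $\chi(\sL(w))$.
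\end{Thm}
\begin{proof}
We first compute (G2), as in \cite{Rei,Nak11}. Stability is equivalent to the injectivity of all the maps
\[
(\beta_k,B):V_k\to W'_k\oplus\bigoplus_{i<k}V_i^{\oplus b_{ik}}.
\]
Indeed, the kernel of such a map violates stability. Conversely, a subspace violating stability meets this kernel at the least vertex of its support.

So the stable pairs $(B,\beta)$ are parametrized by a tower of Grassmann bundles, whose $k$-th fibre is the Grassmannian of $v_k$-planes in a space of dimension $a'_k+\sum_{i<k}b_{ik}v_i$. The maps $\alpha_k$ are unconstrained, so $\cM^\bullet(v,w)$ is a vector bundle of rank $\sum a_kv_k$ over this tower. The invariant functions are generated by the entries of the compositions $\beta B\cdots B\alpha$ along paths. By stability, these all vanish only if $\alpha=0$. Hence $\cL^\bullet(v,w)$ is the zero section.

Comparing (G2) with \eqref{eq:M} now gives $\chi(\sM(w))=M(w)$. The first claim follows from (G1) and Proposition \ref{prop:basis}. The second follows from (G3) and Theorem \ref{thm:recog}.
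\end{proof}

\begin{Cor}\label{cor:strong}
Each of $\cA^+$ and $\cA^q$ has a basis that contains all cluster monomials and has structure constants in $\N[u^{\pm1}]$.
\end{Cor}
\begin{proof}
For $\cA^+$, take the elements $L(w)=\chi(\sL(w))$ and use (G4). Since $\lambda(e_{n+k},\cdot)$ vanishes on $C$, the product $x_{n+k}L(w)$ is a power of $u$ times the element $X$ obtained from $L(w)$ by adding $e_{n+k}$ to all exponents. This element is bar-invariant, and $XS\equiv x^{\ind w+e_{n+k}}$. By Theorem \ref{thm:recog}, it belongs to the basis. Clearing denominators, we see that the translates of the $L(w)$ by arbitrary frozen exponents form the required basis of $\cA^q$.
\end{proof}

\begin{Cor}\label{cor:pos}
Consider a quantum cluster algebra, with any coefficients and quantization, that has a seed whose principal part is given by an acyclic quiver. Then the expansion of any cluster monomial in any seed has coefficients in $\N[u^{\pm1}]$.
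\end{Cor}
\begin{proof}
For the algebra of Theorem \ref{thm:iso} we argue as in \cite{HL}. Multiply the given cluster monomial by a cluster monomial of the given seed that clears its denominator. The product is a linear combination of cluster monomials of that seed. These are basis elements, so the coefficients are structure constants, and they are positive.

For the general case it suffices to treat cluster variables, and we use the separation argument of \cite{Tran}. Along a mutation sequence, the expansion of a cluster variable keeps the form $\sum_{v\in\Z^n}c_vx^{g+\tB v}$. By \eqref{eq:mut} and \eqref{eq:conj}, the change in the $c_v$ and in $g_1,\dots,g_n$ at each step depends only on these data, on the principal part, and on $u_k$. Only the mutations in one connected component of the quiver affect the $c_v$, and on that component $d_k$ is a constant $d$. So the $c_v$ are obtained from those of the first case by the substitution $u\mapsto u^d$.
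\end{proof}

\section{Dual canonical basis}\label{sec:dcb}

\subsection{A reminder on quantum unipotent subgroups}\label{sec:unip}

Consider the symmetric Kac--Moody algebra attached to $Q$, and the Coxeter element $c=s_n\cdots s_1$. Assume that $(n,\dots,1,n,\dots,1)$ is a reduced word for $c^2$. Let $A$ be the $\Z[q^{\pm1}]$-span of the corresponding dual PBW basis of $A_q(\mathfrak n(c^2))$, with scalars extended to $\Bbbk$. It is an algebra graded by the root lattice, and an Ore domain.

The dual canonical basis is fixed by the dual bar involution $\sigma$, which inverts $q$ and satisfies $\sigma(xy)=q^{-(\wt x,\wt y)}\sigma(y)\sigma(x)$. So the formula $\overline x=q^{(\gamma,\gamma)/2}\sigma(x)$, for $x$ of weight $\gamma$, defines an anti-automorphism of $A$.

Multiply each dual PBW element and each dual canonical basis element of weight $\gamma$ by $q^{(\gamma,\gamma)/4}$. Denote the results by $E(w)$ and $B(w)$. Here $w=(a,a')$, where $a_k$ and $a'_k$ are the exponents at the first and second occurrence of the letter $k$. With $\varepsilon_k$ the unit vectors of $\N^n$, put
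\[
X_k=B(\varepsilon_k,0),\qquad X_k^*=B(0,\varepsilon_k),\qquad X_{n+k}=B(\varepsilon_k,\varepsilon_k).
\]
The $X_k$ and $X_k^*$, $k\leq n$, are the rescaled dual PBW generators, and $X_1,\dots,X_{2n}$ are the rescaled flag minors. We quote the following facts.
\begin{enumerate}
\item[(Q1)] Up to a power of $u$, $E(w)$ equals $X_n^{a_n}\cdots X_1^{a_1}(X_n^*)^{a'_n}\cdots(X_1^*)^{a'_1}$. The element $B(w)$ is bar-invariant, and
\[
B(w)-E(w)\in\sum_{w'<w}q^{-1}\Z[q^{-1}]E(w')
\]
for a lexicographic order. See \cite[Section 4]{Kim} and \cite[Proposition 12.8]{GLS}.
\item[(Q2)] The ordered monomials in $X_1,\dots,X_{2n}$ are linearly independent. We have $X_iX_j=u^{2\lambda(e_i,e_j)}X_jX_i$ for a form $\lambda$ that is compatible with \eqref{eq:z}, with all $d_k=2$. See \cite[Section 6]{Kim} and \cite[Sections 10 and 11]{GLS}.
\item[(Q3)] For each $k\leq n$ there are integers $l,l'$ such that
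\[
X_k^*X_k=u^lX_{n+k}+u^{l'}\prod_{i<k}X_i^{b_{ik}}\prod_{j>k}(X_j^*)^{b_{kj}}.
\]
This is the $T$-system \cite[Proposition 5.5]{GLS}.
\end{enumerate}

\subsection{Comparison of the bases}

Let $\cT$, $\cA^+$ and $M(w)$ now be defined with the form $\lambda$ of (Q2).

\begin{Thm}\label{thm:dcb}
There is an algebra isomorphism $\cA^+\simeq A$ sending $x_i$ to $X_i$ and $M(w)$ to $E(w)$. Under it, $B(w)$ is the Laurent polynomial obtained from the truncated $qt$-character of $\sL(w)$ by setting $t=q$. Every cluster monomial is one of the $B(w)$, and so belongs to the dual canonical basis up to a power of $q^{1/2}$.
\end{Thm}
\begin{proof}
By (Q2), the assignment $x_i\mapsto X_i$ embeds $\cT$ in the skew field of fractions of $A$. The embedding respects the bar involutions, and we treat it as an inclusion.

We show that $X_k^*=x_k^*$ by descending induction on $k$. By (Q3) and the induction hypothesis, $X_k^*$ is the sum of the two terms of \eqref{eq:exch}, each multiplied by a power of $u$. These terms are linearly independent and bar-invariant, and $X_k^*$ is bar-invariant. So both powers equal $1$.

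By (Q1), it follows that $E(w)=u^{e}M(w)$ for an integer $e$ depending on $w$. Hence $A=\cA^+$ by Proposition \ref{prop:basis}. The coefficient of $E(w)$ in $\overline{E(w)}$ is $1$ by (Q1). The coefficient of $M(w)$ in $\overline{M(w)}$ is $1$ by \eqref{eq:M} and Proposition \ref{prop:basis}. Therefore $e=0$.

Now the family $\{B(w)\}$ satisfies the hypotheses of Theorem \ref{thm:recog}, so it contains all cluster monomials.

Finally, replace $u$ by $u^2$ in the coefficients of the Laurent polynomials of Section \ref{sec:geom}. By \eqref{eq:M}, this turns the standard monomials for $d_k=1$ into those for $d_k=2$. It also preserves bar invariance and \eqref{eq:KL}. By the uniqueness in Theorem \ref{thm:recog}, it turns $\chi(\sL(w))$ into $B(w)$.
\end{proof}

Undoing the rescaling identifies the $\Z[q^{\pm1}]$-span of the elements $q^{-(\gamma,\gamma)/4}M(w)$, where $\gamma=\wt M(w)$, with the integral form of $A_q(\mathfrak n(c^2))$. This is the normalization used in \cite[Section 7]{KQ}.

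\end{document}
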